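\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Finite-Energy Boundary Conditions and the Total Energy\\ of a Radiating Gravitational Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper concerns the energy-momentum which Trautman \cite{T} assigned to a radiating gravitational field. We replace his boundary conditions by a weaker, finite-energy condition. Under it we prove, in every dimension from four upwards, that the energy-momentum is finite and that any two co-ordinate systems obeying the condition give the same vector. For null and hyperboloidal hypersurfaces this settles a uniqueness question raised in \cite{CJL}. The radiated energy is computed in section 6, and section 7 shows that the integrability exponent in our condition is the best possible.

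\paragraph{1.} Let $g$ be a smooth, time-oriented metric of signature $(-+\dots+)$ in $n+1\ge4$ dimensions, with $G_{\mu\nu}=\varkappa T_{\mu\nu}$. We write $t=x^0$, $r=|x|$, $\hat x=x/r$ and $X_{\rho\mu\nu}=g_{\mu\nu,\rho}$. Bars $|\cdot|$ denote the Euclidean norm of components, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Limits as $r\to\infty$ are uniform.

Einstein's first-order Lagrangian is the quadratic form
\[
B(X,X)=-\tfrac14X_{\rho\mu\nu}X^{\rho\mu\nu}+\tfrac12X_{\rho\mu\nu}X^{\mu\rho\nu}
-\tfrac12X^\mu{}_{\mu\nu}X^{\nu\alpha}{}_\alpha+\tfrac14X_{\rho\alpha}{}^\alpha X^{\rho\beta}{}_\beta ,
\]
and $B(X,Y)$ will be its symmetric polarization. Put $X_\mu=(g_{\alpha\beta,\mu})$ and $\Gamma^{\alpha\beta}{}_\rho=g^{\beta\gamma}\Gamma^\alpha_{\gamma\rho}$. The canonical pseudotensor and Freud's superpotential are given by
\begin{equation}\label{tA}
2\varkappa\,t_\mu{}^\nu w_\nu=w_\mu B(X,X)-2B(X,w\otimes X_\mu),\qquad
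2\varkappa\,\mfA_\mu{}^{\nu\lambda}=-\sqrt{-g}\,\delta^{\nu\lambda\rho}_{\mu\alpha\beta}\Gamma^{\alpha\beta}{}_\rho ,
\end{equation}
where $w$ is any covector. They obey Freud's identity \cite{F}
\begin{equation}\label{freud}
\mfA_\mu{}^{\nu\lambda}{}_{,\lambda}=\sqrt{-g}\,(T_\mu{}^\nu+t_\mu{}^\nu).
\end{equation}
Let a hypersurface $\sigma$ be given by $u\equiv t-F(x)=0$, and write $u_\mu=u_{,\mu}$. We use $x\in\R^n$ as co-ordinates on $\sigma$. For a closed surface $S\subset\sigma$ with Euclidean outer normal $N$ ($N_0=0$) and Euclidean area element $dA$, put
\begin{equation}\label{P}
P_\mu(S)=\oint_S\mfA_\mu{}^{\nu\lambda}u_\nu N_\lambda\,dA .
\end{equation}
The total energy-momentum $P_\mu[\sigma]$ is the limit of \eqref{P} as $S$ recedes to infinity, and the energy is $P^0=-P_0$.

At spatial infinity this limit is the ADM vector. Bartnik \cite{Ba} and Chru\'sciel \cite{C1,C2} proved that it is finite and independent of the co-ordinates when, roughly, the first derivatives of the metric are square integrable. A wave of amplitude $1/r$ violates that requirement. For $n=3$ Trautman assumed instead that
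\begin{equation}\label{trautman}
g_{\mu\nu}=\eta_{\mu\nu}+O(r^{-1}),\quad g_{\mu\nu,\rho}=h_{\mu\nu}k_\rho+O(r^{-2}),\quad
(h_{\mu\nu}-\tfrac12\eta_{\mu\nu}\eta^{\alpha\beta}h_{\alpha\beta})k^\nu=O(r^{-2}),
\end{equation}
with $h=O(r^{-1})$ and $k$ the outgoing null normal of the spheres $r=\text{const}$ in $\sigma$. He showed that the growing terms of \eqref{P} cancel and that the radiated energy is non-negative. He also showed that $P_\mu$ is unchanged by transformations $x\to x+a$ with $a_{\nu,\mu}=b_\nu k_\mu+O(r^{-2})$, subject to further conditions on $a$ and $b$.

Two points were left open. The cancellation does not by itself give a limit \cite[section 3.1]{BC}. Moreover, two systems satisfying \eqref{trautman} need not be related by one of these transformations; supertranslations already fall outside the class. Chru\'sciel, Jezierski and \L\k{e}ski \cite[section 1]{CJL} accordingly list the uniqueness of Trautman's mass as unclear.

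Later results use more structure. Convergence is known for polyhomogeneous metrics \cite{CJM} and for small vacuum solutions in harmonic co-ordinates \cite{HL}. Invariance is proved in \cite[section 5.2]{CJL} for four-dimensional hyperboloidal data with a sufficiently differentiable conformal completion, by means of Friedrich's conformal equations. The invariance theorem for all dimensions in that paper (Theorem 3.3) needs a decay which excludes radiation. For vacuum data decaying faster than $r^{-1/2}$, a mass is obtained in outline in \cite[section 8]{BC} as a limit of Hawking masses along a chosen foliation. In higher dimensions the mass has been defined through Bondi expansions \cite{TKS}. We shall need no expansion, no completion and no evolution equation.

\paragraph{2.} Let $\sigma$ have one end and be space-like or null at each point. On $\sigma$ define
\begin{equation}\label{Q}
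m^2=-g^{\mu\nu}u_\mu u_\nu,\qquad D_i=\partial_i+F_{,i}\partial_t,\qquad
Q=|Dg|+|g^{\alpha\beta}\Gamma_{\mu\alpha\beta}|+m|X| ,
\end{equation}
with $m\ge0$. The first term of $Q$ contains the derivatives tangent to $\sigma$. The second is de Donder's expression. The third vanishes when $\sigma$ is null.

A co-ordinate system, with $t$ increasing to the future, will be called {\em admissible} if {\em the end of $\sigma$ is a graph $t=F(x)$, $r\ge R_0$, on which}
\begin{gather}
g_{\mu\nu}=\eta_{\mu\nu}+o(1),\qquad F_{,i}=\hat x_i+o(1),\qquad Q=o(r^{-1}),\label{bc1}\\
\int\big(Q^2+|T_\mu{}^\nu u_\nu|\big)\,d^nx<\infty .\label{bc2}
\end{gather}
It will be called {\em regular} if in addition {\em either $\sigma$ is null, or $m\asymp r^{-p}$ for some $p>0$}. Hyperboloidal hypersurfaces have $p=1$.

Conditions \eqref{trautman} give $Q=O(r^{-2}+mr^{-1})$. When the matter flux is integrable, Trautman's co-ordinates are therefore admissible and regular on outgoing null hypersurfaces, and on space-like ones with $p>\frac12$. The new class is larger. It allows $g-\eta$ to fall off like $r^{-\alpha}$ for any $\alpha>\frac12$, and in particular it allows the logarithms met in harmonic co-ordinates. On a null $\sigma$ it puts no bound at all on the transverse derivative which describes the wave.

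\begin{theorem}
In an admissible system, $P_\mu(S_j)$ has a finite limit $P_\mu[\sigma]$, the same for all sequences of smooth surfaces $S_j\subset\sigma$ bounding domains which exhaust $\R^n$.
\end{theorem}

\begin{theorem}
Let $x$ and $x'$ be any two admissible, regular systems for $\sigma$. Then $\partial x'^\mu/\partial x^\nu$ tends along $\sigma$ to a constant Lorentz matrix $\Lambda^\mu{}_\nu$, and
\[
P_\nu[\sigma]=P'_\mu[\sigma]\,\Lambda^\mu{}_\nu .
\]
\end{theorem}

Nothing is assumed in Theorem 2 about the transformation between the two systems.

\paragraph{3.} We begin with convergence. Let $S_r$ be the sphere $r=\text{const}$ in $\sigma$, and let $f_A$ be a local orthonormal basis tangent to it. Normalize the future null normals $k,l$ of $S_r$ by
\[
g(k,l)=-1,\qquad -u^\mu=k^\mu+\tfrac12m^2l^\mu,\qquad k^\mu\to(1,\hat x).
\]
By \eqref{bc1} this is possible for large $r$, all these vectors have bounded components, and $m\to0$. The vector $L=k-\frac12m^2l$ is tangent to $\sigma$ and normal to $S_r$, with $g(L,L)=m^2$ and $dr(L)\to1$.

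For a symmetric $h$ put $\bar h=h-\frac12g\operatorname{tr}_gh$, and call $h$ {\em radiative} if $\bar h_{\mu\nu}k^\nu=0$. The components of $\bar hk$ along $k$, $f_A$, $l$ are $h(k,k)$, $h(k,f_A)$, $\frac12\sum_Ah(f_A,f_A)$. A radiative $h$ therefore has the form
\begin{equation}\label{hhat}
h=\hat h+k\otimes c+c\otimes k,\qquad \hat h=h_{AB}f^A\otimes f^B,\qquad \textstyle\sum_Ah_{AA}=0,
\end{equation}
and $\bar h^{\mu\nu}h_{\mu\nu}=\sum h_{AB}^2\ge0$.

From \eqref{Q} we have $X=k\otimes h_0+O(Q)$ with $h_0=-\partial_tg$. De Donder's expression then equals $\bar h_0k+O(Q)$, so the components just listed are $O(Q)$ for $h_0$. Subtracting them, we obtain
\begin{equation}\label{split}
X=k\otimes h+E,\qquad h\ \text{radiative},\qquad |h|\lesssim|X|,\qquad |E|\lesssim Q .
\end{equation}
For radiative $h$, any symmetric $j$ and any covector $w$, substitution in $B$ gives
\begin{equation}\label{Bkh}
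2B(k\otimes h,w\otimes j)=-\tfrac12g(k,w)\,\bar h^{\mu\nu}j_{\mu\nu}+j_{\mu\nu}k^\mu\bar h^{\nu\rho}w_\rho .
\end{equation}
In particular $B(k\otimes h,k\otimes j)=0$. Hence
\begin{align*}
B(X,X)&=2B(k\otimes h,E)+B(E,E),\\
2B(X,k\otimes X_\mu)&=2k_\mu B(k\otimes h,E)+2B(E,k\otimes E_\mu).
\end{align*}
Inserting these in \eqref{tA}, we find that $h$ drops out exactly:
\[
2\varkappa\,t_\mu{}^\nu k_\nu=k_\mu B(E,E)-2B(E,k\otimes E_\mu).
\]
Since $u_\nu=-k_\nu+O(m^2)$ and $m|X|\le Q$, it follows that $t_\mu{}^\nu u_\nu=O(Q^2)$. The antisymmetry of $\mfA$ gives $D_i(\mfA_\mu{}^{\nu i}u_\nu)=\mfA_\mu{}^{\nu\lambda}{}_{,\lambda}u_\nu$, and this is integrable by \eqref{freud} and \eqref{bc2}. Gauss' theorem now proves Theorem 1.\hfill$\square$\medskip

We record two further consequences of \eqref{hhat} and \eqref{split}. They give
\begin{equation}\label{Gamma}
\Gamma_{\alpha\beta\rho}=\tfrac12(\hat h_{\alpha\rho}k_\beta-\hat h_{\beta\rho}k_\alpha)+C_{\alpha\beta}k_\rho+O(Q),\qquad |C|\lesssim|X| .
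\end{equation}
Write $\Gamma(Y)$ for the matrix $\Gamma^\alpha_{\beta\rho}Y^\rho$. Then
\begin{equation}\label{small}
\Gamma(L)=O(Q),\qquad \mfA_\mu{}^{\nu\lambda}u_\nu=O(Q).
\end{equation}
The first estimate holds because $\hat h$ annihilates $L$ and $g(k,L)=\frac12m^2$. In the second we may replace $u$ by $-k$. The term with $C$ then disappears by antisymmetry, and what remains is proportional to
$\delta^{\nu\lambda\rho}_{\mu\alpha\beta}k_\nu\hat h^\alpha{}_\rho k^\beta=k_\mu(\hat h^\lambda{}_\rho k^\rho-k^\lambda\operatorname{tr}\hat h)=0$.

\paragraph{4.} We now take two systems as in Theorem 2 and study the Jacobian $J=\partial x'/\partial x$. Put $K=|J|+|J^{-1}|$. We write $r^{o(1)}$ for a quantity bounded by $C_\theta r^\theta$ for every $\theta>0$.

\begin{lemma}
On $\sigma$, the quantities $K$, $r'/r$ and $r/r'$ are $r^{o(1)}$.
\end{lemma}

\begin{proof}
The transformation law of the connection reads
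\begin{equation}\label{dJ}
dJ=J\Gamma-\Gamma'J .
\end{equation}
So $\log K$ changes along a curve by at most a constant times $\int(|\Gamma|+|\Gamma'|)$. Every distant point is reached from a fixed large sphere by an integral curve of $L$. On this curve $\int|\Gamma|\le\theta\log r+C_\theta$, by \eqref{bc1} and \eqref{small}. We claim that likewise $\int|\Gamma'|\le\theta\log r'+C_\theta$.

If $\sigma$ is null, $L$ and $L'$ are both tangent to the generators, and the claim follows from \eqref{small} in the primed system.

Let $\sigma$ be space-like, and let $\|\cdot\|$ be the norm of its induced metric. A vector $Y=aL+Z$, with $Z$ tangent to $S_r$, has $\|Y\|^2=a^2m^2+\|Z\|^2$. Therefore
\begin{equation}\label{Y}
|dr(Y)|\lesssim\|Y\|/m,\qquad |\Gamma(Y)|\lesssim|a|Q+|X|\,\|Z\|\lesssim Q\|Y\|/m=o(r^{p-1})\|Y\| .
\end{equation}
Put $s=r^{1-p}$ if $p\ne1$ and $s=\log r$ if $p=1$. Then $|ds(Y)|\lesssim\|Y\|$ for all $Y$, and $|ds(L)|\asymp\|L\|$. The same statements hold with primes.

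A curve of finite length runs to infinity in $\sigma$ if and only if $p>1$. So $p>1$ if and only if $p'>1$. Integrate $ds'$ along the curves of $L$, from the inner sphere if $p\le1$ and from infinity if $p>1$. This gives $s'\lesssim s$, and by symmetry $s'\asymp s$.

Apply now the primed form of \eqref{Y} to $Y=L$. If $p'\neq1$, it gives $|\Gamma'(L)|=o(1)|ds(L)|/s$, and $\int|ds|/s\lesssim\log r'$. If $p'=1$, it gives $|\Gamma'(L)|=o(1)|ds(L)|$, and $\int|ds|\lesssim\log r'$. This proves the claim.

Thus $K\le C_\theta(rr')^\theta$ for every $\theta>0$. Since $|dr'(L)|\lesssim K$, integration along $L$ gives $r'^{\,1-\theta}\le C_\theta r^{1+\theta}$. Exchanging the two systems completes the proof.
\end{proof}

To pass from slow growth to convergence we use spinors. They are an algebraic device on the end of $\sigma$, and no spin structure is needed elsewhere. Take matrices with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\eta_{ab}$, with $\gamma_0$ anti-Hermitian and the $\gamma_i$ Hermitian. Several indices on $\gamma$ denote an antisymmetrized product, and $\gamma(\cdot)$ denotes Clifford multiplication by a form.

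With the co-ordinates $x$ we associate the orthonormal frame $e_a$ whose component matrix is $e=(\eta^{-1}g)^{-1/2}$. In this frame $\nabla_\rho=\partial_\rho+\frac14\omega_{\alpha\beta\rho}\gamma^{\alpha\beta}$, where
\begin{equation}\label{omega}
\omega^{\alpha\beta}{}_\rho=\Gamma^{\alpha\beta}{}_\rho+\eta^{ab}(\partial_\rho e_a^\alpha)e_b^\beta .
\end{equation}
Define
\[
W^\lambda\chi=u_\nu\gamma^{\nu\lambda\rho}\nabla_\rho\chi .
\]
By antisymmetry $\partial_\rho$ may be replaced here by $\partial_\rho-u_\rho\partial_t$, so $W$ differentiates only along $\sigma$.

\begin{lemma}
If $\psi$ has constant components in the frame $e_a$, then $|W\psi|\lesssim Q|\psi|$. For $1<q<\infty$, all large $r$ and every spinor field $\chi$ on $\sigma$,
\begin{equation}\label{ell}
\|D\chi\|_{L^q(S_r)}\lesssim\|W\chi\|_{L^q(S_r)}+\|Q\chi\|_{L^q(S_r)},
\end{equation}
where $D\chi$ is the gradient along $\sigma$ of the components of $\chi$.
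\end{lemma}

\begin{proof}
The frame is a function of $g$, so by \eqref{split} the connection $\omega$ also has the form \eqref{Gamma}. Up to terms $O(Q|\psi|)$, the spinor $w_\lambda W^\lambda\psi$ is therefore a multiple of
\[
h_{AB}\,\gamma(k\wedge w\wedge f^B)\gamma(f^A)\gamma(k)\psi .
\]
This vanishes for $w=k$. It vanishes for $w=f^C$ because $\gamma(k)^2=0$. It vanishes for $w=l$ because $h_{AB}\gamma(f^B)\gamma(f^A)=\sum h_{AA}=0$. The first assertion follows.

Consequently $W\chi=W_0\chi+o(1)|D\chi|+O(Q|\chi|)$, where
\[
w_\lambda W_0^\lambda\chi=\gamma\big((dt-dr)\wedge w\wedge dx^i\big)D_i\chi
\]
is formed with the flat metric. It suffices to prove $\|D\chi\|_{L^q(S_r)}\lesssim\|W_0\chi\|_{L^q(S_r)}$, since the term $o(1)|D\chi|$ can then be absorbed. By scaling we may take $r=1$.

For $w=dr$ we obtain the invertible matrix $\gamma(dt\wedge dr)$ times $\mathcal D\chi$, where $\mathcal D$ is the part of the Euclidean Dirac operator tangent to the unit sphere. The operator $\mathcal D$ is elliptic on the sphere. If $\mathcal D\chi=0$, the extension of $\chi$ homogeneous of degree zero solves the Euclidean Dirac equation and so is harmonic. Then $\chi$ is harmonic on the sphere, hence constant. The standard $L^q$ estimate for elliptic operators on a closed manifold therefore bounds the angular derivatives of $\chi$ by $\mathcal D\chi$.

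For a unit $w$ tangent to the sphere we obtain $\gamma(dt\wedge w\wedge dr)\partial_r\chi$ plus angular derivatives. This bounds the radial derivative.
\end{proof}

The two frames are related by $e'_a=e_bM^b{}_a$, where $M=e^{-1}J^{-1}e'$. Reversing $x'^1$ if necessary, we may assume that $M$ lies in the identity component of the Lorentz group. The end of $\sigma$ is simply connected because $n\ge3$. So $M$ lifts to a map $\Theta$ into the spin group, with $|\Theta^{\pm1}|\lesssim K$.

Fix a constant column $\xi$. The spinor field with components $\xi$ in the frame $e'_a$ has components $\chi=\Theta\xi$ in the frame $e_a$. The operator $W$ is covariant, apart from the normalization of $u_\nu$, which changes by a factor between $1/CK$ and $CK$. Lemma 2, applied in the primed system, thus gives
\begin{equation}\label{Wchi}
|W\chi|\lesssim K^CQ' .
\end{equation}

Consider the shell $A_R=\{R\le r\le2R\}$. By Lemma 1, $Q+Q'\le R^{-1+o(1)}$ on $A_R$. Since $d^nx\lesssim K^nd^nx'$ on $\sigma$, we also have $\int_{A_R}(Q+Q')^2d^nx\le R^{o(1)}$. Fix $q>n$. These two bounds, with \eqref{ell} and \eqref{Wchi}, give
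\[
\|D\chi\|_{L^q(A_R)}\le R^{o(1)}\|Q+Q'\|_{L^q(A_R)}\le R^{-1+2/q+o(1)} .
\]
By Morrey's inequality,
\[
\operatorname*{osc}_{A_R}\chi\lesssim R^{1-n/q}\|D\chi\|_{L^q(A_R)}\le R^{-(n-2)/q+o(1)} .
\]
The right-hand side is summable over $R=2^j$. As $\xi$ is arbitrary, $\Theta$ tends to a constant element $\Theta_\infty$ of the spin group. Hence $M\to M_\infty$ and $J\to\Lambda=M_\infty^{-1}$, which is the first assertion of Theorem 2.

In particular $K$ is bounded, $r'\asymp r$ and $d^nx'\asymp d^nx$. Let $\chi_r$ be the mean of $\chi$ over $S_r$. Then \eqref{ell} with $q=2$, \eqref{Wchi} and Poincar\'e's inequality give
\begin{equation}\label{poinc}
\|\chi-\chi_r\|_{L^2(S_r)}\lesssim r\,\|Q+Q'\|_{L^2(S_r)} .
\end{equation}

\paragraph{5.} It remains to compare $P_\mu$ with $P'_\mu$. A direct expansion in $J-\Lambda$ would produce terms containing $h$, for which we have no bound on a null $\sigma$. We avoid them by using the integral of Witten \cite{W} and Nester \cite{N},
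\[
I(\varphi,\psi)=\oint_{S_r}\sqrt{-g}\,\langle\varphi,W^\lambda\psi\rangle N_\lambda\,dA,\qquad
\langle\varphi,\psi\rangle=i\varphi^\dagger\gamma_0\psi .
\]
Its symmetry \eqref{skew} is well known \cite{S1}. Dirac equations on large spheres have also been used before to select asymptotically constant spinors; see \cite{S2}.

The Hermitian form $\langle\cdot,\cdot\rangle$ is invariant under the spin group. With respect to it, antisymmetrized products of one or five $\gamma$'s are skew-adjoint, and products of three are self-adjoint. The number $I$ is the integral of the form dual to the bivector $\langle\varphi,\gamma^{\nu\lambda\rho}\nabla_\rho\psi\rangle$. For a given surface it therefore depends on neither co-ordinates nor frame. The form dual to $\nabla_\rho\langle\varphi,\gamma^{\nu\lambda\rho}\psi\rangle$ is exact, whence
\begin{equation}\label{skew}
I(\varphi,\psi)=-\overline{I(\psi,\varphi)} .
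\end{equation}

Let $V^a(\psi)=i\langle\psi,\gamma^a\psi\rangle$. This is a real vector, non-zero for $\psi\ne0$. For a bounded family of constant $\psi$ we claim that
\begin{equation}\label{IP}
iI(\psi,\psi)=\tfrac12\varkappa\,V^\mu(\psi)P_\mu(S_r)+O\Big(\oint_{S_r}|g-\eta|\,Q\,dA\Big).
\end{equation}
The left-hand side is real by \eqref{skew}. So only the skew-adjoint part of $\gamma^{\nu\lambda\rho}\gamma_{\alpha\beta}$ contributes, and this part is
\[
-\delta^{\nu\lambda\rho}_{\mu\alpha\beta}\gamma^\mu+\gamma^{\nu\lambda\rho}{}_{\alpha\beta}.
\]
Insert the two terms of \eqref{omega} in turn. The term $\Gamma$ contributes nothing to the product of five $\gamma$'s, as the connection is symmetric. Its other contribution to the integrand is $\frac12\varkappa V^ae_a^\mu\mfA_\mu{}^{\nu\lambda}u_\nu N_\lambda$. Replacing $e_a^\mu$ by $\delta_a^\mu$ here costs $O(|g-\eta|Q)$, by \eqref{small}.

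In the second term of \eqref{omega} only derivatives tangent to $\sigma$ survive the contraction with $u_\nu$. The matrix $\eta^{a\beta}e_a^\alpha$ is symmetric, so the part of this term antisymmetric in $\alpha,\beta$ is $O(|g-\eta|\,|Dg|)$. This proves \eqref{IP}. The estimates used are pointwise on $\sigma$. Hence \eqref{IP} also holds for the primed system on the same surface $S_r$.

Regard $\chi_r$ as a spinor field with constant components in the frame $e_a$. By \eqref{skew},
\[
I(\chi,\chi)-I(\chi_r,\chi_r)=I(\chi-\chi_r,\chi)-\overline{I(\chi-\chi_r,\chi_r)} .
\]
On the right, $W$ acts only on $\chi$ and on $\chi_r$, and each of these is constant in one of the two frames. Lemma 2 and \eqref{poinc} therefore bound the right-hand side by $Cr\oint(Q+Q')^2dA$. Applying \eqref{IP} to $\chi$ in the primed system and to $\chi_r$ in the unprimed one, we arrive at
\begin{equation}\label{diff}
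|V^\mu(\xi)P'_\mu(S_r)-V^\mu(\chi_r)P_\mu(S_r)|\lesssim
r\oint_{S_r}\Big(Q^2+Q'^2+\frac{|g-\eta|^2+|g'-\eta|^2}{r^2}\Big)dA .
\end{equation}

Since $g\to\eta$ and $n>2$, Hardy's inequality along radial lines gives
$\int r^{-2}|g-\eta|^2d^nx\lesssim\int|Dg|^2d^nx<\infty$, and likewise with primes. The integrand in \eqref{diff} is thus integrable over the end of $\sigma$. So the right-hand side tends to zero along some sequence $r_j\to\infty$.

Theorem 1 applies to the surfaces $S_{r_j}$ in both systems. Moreover $V(\chi_r)\to V(\Theta_\infty\xi)=\Lambda^{-1}V(\xi)$. We conclude that
\[
P'_\mu[\sigma]\,V^\mu(\xi)=P_\nu[\sigma]\,(\Lambda^{-1}V(\xi))^\nu .
\]
The vectors $V(\xi)$ form a non-zero set invariant under the connected Lorentz group, so they span $\R^{n+1}$. Theorem 2 is proved.\hfill$\square$

\paragraph{6.} We turn to the radiated energy. Let one co-ordinate system be admissible for two hypersurfaces $\sigma_1$, $\sigma_2$ with $F_1\le F_2$, and let it cover the region $\Omega$ between them. Write $\Omega_R$ for the part of $\Omega$ with $R_0\le r\le R$.

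\begin{theorem}
Suppose that $g\to\eta$ in $\Omega$, and that there is a null field $k^\mu\to(1,\hat x)$ for which $X=k\otimes h+E$, with $h$ radiative, and $T_\mu{}^\nu=\rho k_\mu k^\nu+\tilde T_\mu{}^\nu$, with $\rho\ge0$. Suppose also that
\[
\int_\Omega|E|^2<\infty,\qquad\int_{\Omega_R}|h|^2=O(R^2),\qquad\int_{\Omega_R}|\tilde T|=o(R).
\]
Then, with $4\varkappa\tau=\bar h^{\mu\nu}h_{\mu\nu}\ge0$,
\begin{equation}\label{loss}
P^\mu[\sigma_1]-P^\mu[\sigma_2]=\lim_{R\to\infty}\frac1R\int_{\Omega_R}(\tau+\rho)\,(1,\hat x)^\mu\,d^{n+1}x .
\end{equation}
In particular the radiated energy-momentum is zero or future causal.
\end{theorem}

\begin{proof}
Eq. \eqref{tA} and Eq. \eqref{Bkh} with $j=h$ give
\[
t_\mu{}^\nu=\tau k_\mu k^\nu+O(|h||E|+|E|^2).
\]
Integrate \eqref{freud} over the cylinder $r=\text{const}$ between $\sigma_1$ and $\sigma_2$, and average over $R_0\le r\le R$. By Theorem 1 the boundary terms tend to $P_\mu[\sigma_1]-P_\mu[\sigma_2]$. For each fixed $R_1$,
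\[
\int_{\Omega_R}|h||E|\le C_{R_1}+CR\,\|E\|_{L^2(\Omega\setminus\Omega_{R_1})} ,
\]
so this integral is $o(R)$. Hence
\[
P_\mu[\sigma_1]-P_\mu[\sigma_2]=\lim_{R\to\infty}\frac1R\int_{\Omega_R}(\tau+\rho)\sqrt{-g}\,k_\mu k^\nu r_{,\nu}\,d^{n+1}x .
\]
For $\mu=0$ the factor multiplying $\tau+\rho\ge0$ tends to $-1$, so $R^{-1}\int_{\Omega_R}(\tau+\rho)$ is bounded. We may therefore replace that factor by its limit for every $\mu$, which gives \eqref{loss}.
\end{proof}

When $F_2-F_1$ is bounded, the hypothesis on $h$ holds as soon as $h=O(r^{1-n/2})$; in four dimensions this reads $O(r^{-1/2})$. The usual fall-off $r^{-(n-1)/2}$ of the wave part $\hat h$ is then, in the mean square, a consequence of \eqref{loss}.

If $F_2-F_1\to0$ and $\tau+\rho=O(r^{1-n})$, the right-hand side of \eqref{loss} vanishes. A hyperboloid and a null hypersurface asymptotic to it then carry the same energy-momentum.

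Finally, suppose that Theorem 2 applies to two systems on both $\sigma_1$ and $\sigma_2$, that $F_2-F_1$ is bounded, and that $X$ and $X'$ tend to zero at infinity in $\Omega$. Integrating \eqref{dJ} along the $t$-lines shows that $\Lambda$ is the same on both hypersurfaces. The radiated vector is then also independent of the co-ordinates.

\paragraph{7.} The exponent $2$ in \eqref{bc2} cannot be raised. The example given by Denisov and Solov'ev \cite{DS} for spatial infinity shows this here too. In flat space-time, with inertial radius $\varrho$, keep $t$ and the angles and put $r=\varrho(1+b(\varrho))$. Let $\sigma$ be the cone $t=\varrho$ or the hyperboloid $t=\sqrt{1+\varrho^2}$. The metric is static, and \eqref{tA} gives
\[
2\varkappa\,\mfA_0{}^{0i}=\sqrt{-g}\,\big(\Box x^i+g^{ij}\partial_j\log\sqrt{-g}\big),\qquad
\sqrt{-g}=(\varrho/r)^{n-1}\,d\varrho/dr .
\]
With $\dot b=db/d\varrho$ it follows that
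\[
P^0(S_r)=\frac{(n-1)\,|S^{n-1}|}{2\varkappa}\;\frac{\varrho^n\dot b^2}{(1+b)(1+b+\varrho\dot b)} .
\]
For $b=A\varrho^{1-n/2}$ this tends to a non-zero multiple of $A^2$, whereas inertial co-ordinates give zero. For $b=\varrho^{1-n/2}\sin\log\varrho$ it has no limit. In both cases \eqref{bc1} holds, the regularity condition holds, and $Q=O(r^{-n/2})$ belongs to $L^q$ for every $q>2$. Theorems 1 and 2 thus both fail with $L^q$ in place of $L^2$.

We next compare our conditions with those of Bondi and Sachs, for $n=3$. Consider a metric
\[
-\frac Vre^{2\beta}du^2-2e^{2\beta}du\,dr+r^2q_{AB}(dy^A-U^Adu)(dy^B-U^Bdu),
\]
where $\det q_{AB}$ equals the determinant of the round metric $\mathring q$. Put $t=u+r$ and let $\sigma=\{u=0\}$. In this gauge $\partial_ug$ is exactly radiative, whatever its size, so that $Q\lesssim|Dg|$.

Choose on $\sigma$ the free data $q=\mathring q\exp(r^{-\alpha}Z)$, where $Z\ne0$ is a symmetric trace-free tensor on the sphere and $\frac12<\alpha<1$. The vacuum hypersurface equations \cite{MW} then give successively
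\[
\partial_r\beta=O(r^{-1-2\alpha}),\qquad
\partial_r(r^4e^{-2\beta}q_{AB}\partial_rU^B)=O(r^{1-\alpha}),\qquad
\partial_rV=1+O(r^{-\alpha}),
\]
where we choose $\beta$ and $U^A$ to vanish at infinity. These estimates are preserved by $r\partial_r$ and by angular derivatives. Such characteristic data are realized by a vacuum metric on one side of $\sigma$ \cite{R,Lu}, which is all that we need. They have $Q=O(r^{-1-\alpha})$, so Theorems 1 and 2 apply. Yet the shear of the generators falls off only like $r^{-1-\alpha}$. The expansions of Bondi and Sachs, and the polyhomogeneous ones of \cite{CJM}, require it to be $O(r^{-2})$ up to logarithms.

When Bondi co-ordinates do exist, the associated Cartesian co-ordinates satisfy \eqref{trautman}, and $P^0$ is the Bondi mass \cite[Appendix A]{CJM}. Theorem 2 therefore also shows that different Bondi systems, or different conformal completions which provide them, give the same $P_\mu$ up to a Lorentz transformation on any hypersurface for which both are admissible and regular.

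Regularity was used only in Lemma 1. For a space-like $\sigma$ on which $m$ is not comparable to a power of $r$, the proof gives Theorem 2 provided $J$ and $J^{-1}$ are known to be bounded. We have not removed this proviso, and we do not know whether the pointwise condition $Q=o(r^{-1})$ is necessary.

\begin{thebibliography}{99}
\bibitem{T} A. Trautman, Bull. Acad. Polon. Sci., S\'er. sci. math. astr. phys. {\bf 6} (1958), 407.
\bibitem{CJL} P. T. Chru\'sciel, J. Jezierski and S. \L\k{e}ski, Adv. Theor. Math. Phys. {\bf 8} (2004), 83; arXiv:gr-qc/0307109.
\bibitem{F} Ph. Freud, Ann. of Math. {\bf 40} (1939), 417.
\bibitem{Ba} R. Bartnik, Comm. Pure Appl. Math. {\bf 39} (1986), 661.
\bibitem{C1} P. T. Chru\'sciel, in {\em Topological Properties and Global Structure of Space-Time}, Plenum, New York 1986, p. 49.
\bibitem{C2} P. T. Chru\'sciel, Commun. Math. Phys. {\bf 120} (1988), 233.
\bibitem{BC} L. Bieri and P. T. Chru\'sciel, {\em Future-complete null hypersurfaces, interior gluings, and the Trautman-Bondi mass}, arXiv:1612.04359.
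\bibitem{CJM} P. T. Chru\'sciel, J. Jezierski and M. A. H. MacCallum, Phys. Rev. D {\bf 58} (1998), 084001; arXiv:gr-qc/9803010.
\bibitem{HL} L. He and H. Lindblad, {\em Masses at null infinity for Einstein's equations in harmonic coordinates}, arXiv:2107.01487.
\bibitem{TKS} K. Tanabe, S. Kinoshita and T. Shiromizu, Phys. Rev. D {\bf 84} (2011), 044055.
\bibitem{W} E. Witten, Commun. Math. Phys. {\bf 80} (1981), 381.
\bibitem{N} J. M. Nester, Phys. Lett. A {\bf 83} (1981), 241.
\bibitem{S1} L. B. Szabados, {\em Two dimensional Sen connections and quasi-local energy-momentum}, arXiv:gr-qc/9402005.
\bibitem{S2} L. B. Szabados, {\em On certain quasi-local spin-angular momentum expressions for large spheres near the null infinity}, arXiv:gr-qc/0109047.
\bibitem{DS} V. I. Denisov and V. O. Solov'ev, Theor. Math. Phys. {\bf 56} (1983), 832.
\bibitem{MW} T. M\"adler and J. Winicour, {\em Bondi-Sachs formalism}, Scholarpedia {\bf 11} (2016), 33528.
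\bibitem{R} A. D. Rendall, Proc. Roy. Soc. London A {\bf 427} (1990), 221.
\bibitem{Lu} J. Luk, Int. Math. Res. Not. (2012), 4625.
\end{thebibliography}
\end{document}
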